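\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[The Potts model on tori at all temperatures]{A short proof of
efficient sampling and counting for the Potts model on tori at all
temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borgs, Chayes, Helmuth, Perkins and Tetali proved that for $d\ge2$ and
$q\ge q_0(d)$ the ferromagnetic $q$-state Potts model on $(\Z/n\Z)^d$
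has an FPRAS and an efficient sampling scheme at every temperature. We
give a short proof of their theorem. It uses no cluster expansion and no
estimate from Pirogov--Sinai theory: all that we assume about the model
is the Edwards--Sokal coupling and the FKG inequality.

The proof rests on two observations. On the torus, the FKG inequality
yields the required Peierls estimate directly. Moreover, the inside of a
contour of size $s$ can be sampled exactly in $e^{O(s)}$ steps, so that
unstable ground states need no special treatment. The result is a single
algorithm for all temperatures, which does not need to know the critical
point.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph and $q\ge2$ an integer. For a coloring
$\sigma\colon V(G)\to[q]$, write $H_G(\sigma)$ for the number of edges
whose ends have different colors. The \emph{ferromagnetic Potts model}
at inverse temperature $\beta\ge0$ and its partition function are
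\[
 \mu_G(\sigma)=\frac{e^{-\beta H_G(\sigma)}}{Z_G},\qquad
 Z_G=\sum_\sigma e^{-\beta H_G(\sigma)}.
\]
A number $\hat Z$ is an \emph{$\eps$-relative approximation} to $Z_G$ if
$|\log(\hat Z/Z_G)|\le\eps$. An \emph{FPRAS} finds such a number with
probability at least $3/4$. An \emph{efficient sampling scheme} produces
a coloring whose law is within $\eps$ of $\mu_G$ in total variation.
Both must run in time polynomial in $|V(G)|$ and $1/\eps$.

Our graph is the torus $\T=(\Z/n\Z)^d$, with $N=n^d$ vertices, edge set
$E$ and partition function $Z=Z_\T$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $q\ge q_0(d)$ be a sufficiently large integer. Then
the $q$-state Potts model on $\T$ has an FPRAS and an efficient sampling
scheme for every $\beta\ge0$. The algorithms take $\beta$ as an input,
and the polynomial bounding their running time depends only on $d$
and~$q$.
\end{theorem}

Apart from its last sentence, this is the main theorem of Borgs, Chayes,
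Helmuth, Perkins and Tetali \cite[Theorem~1.1]{BCHPT}. Our purpose is to
give a simpler proof. The last sentence is a by-product: the algorithms
of \cite{BCHPT} must be told whether $\beta$ is the critical point
$\beta_c$, and their running time diverges as $\beta\to\beta_c$
\cite[Section~7]{BCHPT}.

We give unit cost to arithmetic operations and to tosses of biased
coins. If $e^{-\beta}$ is supplied as a rational number, counting bit
operations instead costs a further factor polynomial in $N$, $1/\eps$
and the length of that number.

\subsection{Context and earlier work}

For large $q$ the Potts model on $\Z^d$ has a first-order transition, at
which $q$ ordered phases coexist with a disordered one. This was proved
by reflection positivity in \cite{KS}, and by Pirogov--Sinai theory
\cite{PS} in \cite{LMMRS}. Borgs, Chayes and Tetali \cite{BCT} developed
the latter approach on the torus, and showed that the Glauber and
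Swendsen--Wang dynamics take time $\exp(\Theta(n^{d-1}))$ to mix at
$\beta_c$.

Helmuth, Perkins and Regts \cite{HPR} turned Pirogov--Sinai theory into
a low-temperature algorithm, and \cite{BCHPT} extended their method to
all temperatures. That proof imports from \cite{BCT} a continuum contour
model, estimates for its weights, and a mixing time bound. It then
approximates contour weights by nested cluster expansions, with a
further argument inside contours that enclose an unstable ground state.
Four ranges of $\beta$ are treated separately.

Gheissari and Sinclair \cite{GS} later analyzed the random cluster
dynamics on the torus. They obtain much faster samplers for
$\beta<\beta_c$, for large $\beta$, and in dimension two, but for
$d\ge3$ their bound at $\beta_c$ is quasi-polynomial. We know of no
earlier proof of the full theorem other than that of \cite{BCHPT}.

\subsection{The random cluster model}\label{sec:RC}

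We assume from now on that $\beta>0$, the case $\beta=0$ being trivial,
and put
\[
 p=1-e^{-\beta},\qquad h=\log(e^\beta-1).
\]
A \emph{configuration} on a finite multigraph $G$ is a pair
$\omega=(\sigma,A)$, where $\sigma$ is a coloring and $A$ is a set of
monochromatic edges. The edges of $A$ are \emph{open}, the others are
\emph{closed}, and the components of $(V(G),A)$ are \emph{clusters}. The
Edwards--Sokal measure \cite{ES} is
\[
 \PP(\sigma,A)=p^{|A|}(1-p)^{|E(G)|-|A|}/Z_G .
\]
Summing over $A$ shows that $\sigma$ has law $\mu_G$. Given $\sigma$,
the monochromatic edges are open independently with probability $p$.
Given $A$, the clusters have independent uniform colors. The law of $A$
is the \emph{random cluster measure} of $G$.

The \emph{FKG inequality} \cite[Theorem~3.8]{Grimmett} says that two
increasing functions of $A$ have nonnegative covariance, as do two
decreasing ones. Since $\PP(\sigma,A)$ is proportional to $e^{h|A|}$,
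every nonempty event $\mathcal E$ satisfies
\begin{equation}\label{eq:deriv}
 \frac{d}{dh}\log\PP(\mathcal E)
 =\EE\bigl[\,|A|\bigm|\mathcal E\,\bigr]-\EE|A| .
\end{equation}
In particular, by FKG, the probability of an increasing event for $A$ is
nondecreasing in $h$. Below, $\PP$ always refers to the torus.

\subsection{Proof overview}

As in \cite{HPR,BCHPT}, we write each phase as a polymer model and keep
only polymers of logarithmic size. The argument is arranged as follows.

\begin{enumerate}
\item Section~\ref{sec:polymer} proves two standard lemmas on polymer
models.

\item Section~\ref{sec:droplets} introduces the polymers, which are
vertex sets called droplets, and rewrites each phase by the classical
resummation of \cite{PS}. A droplet with $s$ boundary edges has at most
$s^{d/(d-1)}$ vertices, and $u$ vertices of the torus can be swept by a
transfer matrix of width $O(u^{(d-1)/d})$. The two exponents cancel, so
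the inside of a droplet can be sampled exactly in $e^{O(s)}$ steps. This
replaces both the nested expansions and the analysis of unstable
interiors.

\item Section~\ref{sec:estimates} shows that each phase either has small
droplet weights or is negligible. By FKG the free and wired partition
functions are log-supermodular in the domain, and translation invariance
then bounds both by the appropriate power of $Z$. This replaces the
estimates of \cite{BCT}.

\item Section~\ref{sec:alg} caps all the weights, in the manner of
Zahradn\'ik's truncation \cite{Zah}. This changes only negligible
phases, so the algorithm need not know which phases these are. Our
phases cover every configuration, and their overlaps are removed by the
rejection step of Karp and Luby \cite{KL}. No separate estimate for
interfaces is needed.
\end{enumerate}

Besides the FKG inequality, we quote only path coupling and the
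edge-isoperimetric inequality for the grid.

\section{Polymer models and algorithms}\label{sec:polymer}

A \emph{polymer model} is a finite set $\cC$ of polymers $S$, with sizes
$\norm S\ge1$ and weights $K(S)\ge0$, together with a symmetric and
reflexive relation $\nsim$ called incompatibility. A family
$\Gamma\subseteq\cC$ is \emph{compatible} if no two distinct members are
incompatible. For such families put
\[
 K(\Gamma)=\prod_{S\in\Gamma}K(S),\qquad
 \Xi(K)=\sum_{\Gamma}K(\Gamma),\qquad
 \nu_K(\Gamma)=\frac{K(\Gamma)}{\Xi(K)} .
\]
Removing a polymer preserves compatibility, so
\begin{equation}\label{eq:marginal}
 \nu_K(S\in\Gamma)\le K(S).
\end{equation}

\begin{lemma}\label{lem:perturb}
If $\sum_S|K(S)-K'(S)|\le\eta$, then $\Xi(K')$ is an $\eta$-relative
approximation to $\Xi(K)$, and $\norm{\nu_K-\nu_{K'}}_{TV}\le\eta$.
\end{lemma}

\begin{proof}
Let $J=\min\{K,K'\}$. Writing $K=J+(K-J)$ and expanding gives
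\[
 \Xi(J)\le\Xi(K)\le\Xi(J)\prod_S\bigl(1+K(S)-J(S)\bigr)\le e^\eta\,\Xi(J),
\]
and the same holds for $K'$. This proves the first claim. It also shows
that $\nu_K$ and $\nu_{K'}$ are both at least $e^{-\eta}\nu_J$
pointwise, which proves the second.
\end{proof}

The hypothesis of the next lemma is the polymer mixing condition of
\cite{CGGPSV}. Its proof is short because the polymers are listed
explicitly.

\begin{lemma}\label{lem:polymer}
Suppose that a polymer model is given explicitly and satisfies
\begin{equation}\label{eq:mix}
 \sum_{S'\nsim S}\norm{S'}K(S')\le\tfrac12\norm S
 \qquad\text{for all }S\in\cC .
\end{equation}
In time polynomial in $M=\sum_S\norm S$ and $1/\eta$, one can sample
from $\nu_K$ to within $\eta$ in total variation, and find an
$\eta$-relative approximation to $\Xi(K)$ with probability at least
$1-\eta$.
\end{lemma}

\begin{proof}
Consider the following chain, which is reversible for $\nu_K$. Choose
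$S\in\cC$ uniformly and remove it if it is present. Then insert it with
probability $K(S)/(1+K(S))$, provided the result is compatible.

Let the distance between two families be the total size of their
symmetric difference. Run the chain with the same random choices from
two families that differ only in $S$. If $S$ is chosen, they coalesce.
If another polymer $S'$ is chosen, a new difference can arise only when
$S'\nsim S$, and then with probability at most $K(S')$. By
\eqref{eq:mix} the expected distance shrinks by a factor of at most
$1-1/(2|\cC|)$. Path coupling \cite{BD}, that is, adding up these bounds
along a shortest path, extends this to all pairs of families. Hence
$O(M\log(M/\eta))$ steps give the sample.

For counting we use self-reducibility \cite{JVV}. List the polymers as
$S_1,S_2,\dots$, and let $\nu_i$ be the model on the first $i$ of them.
Then $1/\Xi(K)=\prod_i\nu_i(S_i\notin\Gamma)$. Each $\nu_i$ satisfies
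\eqref{eq:mix}, and each factor is at least $1/2$ by \eqref{eq:marginal}
and \eqref{eq:mix}. It is therefore enough to estimate each factor to
within $\eta/(4M)$ by sampling.
\end{proof}

\section{Droplet representations}\label{sec:droplets}

In this section and the next, $n\ge9d^2$.

\subsection{Droplets and their enumeration}

For $U\subseteq\T$ let $\partial U$ be the set of edges between $U$ and
$U^c$, and let $\norm U=|\partial U|$. The \emph{inner} and \emph{outer
boundaries} of $U$ consist of the ends of these edges in $U$ and in
$U^c$, respectively. Call $U$ \emph{large} if $|U|>N/2$, or if $|U|=N/2$
and $0\in U$. Otherwise call it \emph{small}. Exactly one of $U$ and
$U^c$ is large, and any two large sets intersect.

\begin{defn}
A \emph{droplet} is a nonempty small set $S\subseteq\T$ such that both
$S$ and $S^c$ are connected. Its \emph{size} is $\norm S$.
\end{defn}

Bollob\'as and Leader \cite{BL} proved that a set of $u\le n^d/2$
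vertices in the grid $[n]^d$ has at least
$\min_{1\le r\le d}r\,u^{1-1/r}n^{d/r-1}\ge u^{1-1/d}$ boundary edges.
The grid is a spanning subgraph of $\T$, so every droplet satisfies
\begin{equation}\label{eq:iso}
 |S|^{1-1/d}\le\norm S,\qquad\text{and hence}\qquad
 |S|\le\norm S^2,\quad |S|\le n\norm S .
\end{equation}

A \emph{plaquette} is a unit square of $\T$, and a \emph{line} is an
axis-parallel cycle of length $n$. Link two edges if they lie on a
common plaquette, and call the components of $\partial S$ under this
relation its \emph{pieces}. The next proof is the cycle space argument
of \cite{Timar}, applied on the torus.

\begin{lemma}\label{lem:pieces}
The boundary of a droplet $S$ has at most $\max\{1,\norm S/n^{d-1}\}$
pieces. If $|S|\ge2$ then $\norm S\ge3d$, and so there are at most
$\norm S/(3d)$ pieces.
\end{lemma}

\begin{proof}
Every plaquette contains an even number of edges of $\partial S$, all in
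one piece. So each piece $\gamma$ meets each plaquette evenly. Suppose
that $|\gamma|<n^{d-1}$. Then in each direction some line avoids
$\gamma$. These $d$ lines and the plaquettes generate the cycle space of
$\T$ modulo two. Thus $\gamma$ meets every cycle evenly, and so
$\gamma=\partial U$ for some $U$. The sets $S$ and $S^c$ are connected
and contain no edge of $\gamma$, so $U$ is one of them and
$\gamma=\partial S$. This proves the first claim.

If $|S|\ge n$, then $\norm S\ge3d$ by \eqref{eq:iso}. If $2\le|S|<n$,
then at least $2d-1$ lines meet $S$, and each of them contains two
boundary edges. So $\norm S\ge4d-2\ge3d$.
\end{proof}

\begin{lemma}\label{lem:enum}
There is an integer $C_0=C_0(d)$ such that at most $C_0^s$ droplets of
size at most $s$ contain a given vertex $v$. They can be listed in time
$N^{O(1)}e^{O(s)}$.
\end{lemma}

\begin{proof}
A droplet is determined by its boundary. Each edge is linked to at most
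$6d$ others, and a piece with $k$ edges is traced by a walk of at most
$2k$ steps along links. Once a starting edge has been chosen for each
piece, there are therefore $e^{O(s)}$ candidates for $\partial S$.

If there is one piece, we may start it within distance $|S|\le s^2$ of
$v$, which leaves $O(s^{2d})$ choices. Otherwise
Lemma~\ref{lem:pieces} leaves at most $(dN+1)^{s/n^{d-1}}=e^{O(s)}$
choices for the starting edges. Each candidate can be tested in time
$N^{O(1)}$.
\end{proof}

Fix $\delta=1/(63C_0)$. Then for every vertex $v$,
\begin{equation}\label{eq:delta}
 \sum_{S\ni v}(e\delta)^{\norm S}\le\sum_{s\ge1}21^{-s}=\frac1{20},
\end{equation}
where the first sum is over droplets.

\subsection{Exact computation inside a droplet}

The following lemma is an elementary case of the use of geometric
separators for exact computation; compare \cite{MTTV,dBBKMZ}.

\begin{lemma}\label{lem:exact}
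Let $U\subseteq\T$ have $u\ge1$ vertices. Consider the Potts model on
the graph induced by $U$, with an additional positive weight for each
color at each vertex. One can compute its partition function, and sample
from it exactly, in time $N^{O(1)}q^{O(u^{1-1/d})}$.
\end{lemma}

\begin{proof}
Let $L=\lceil u^{1/d}\rceil\le n$. Cut $\T$ into boxes of side at most
$L$ by deleting $\lceil n/L\rceil\le2n/L$ layers of edges in each
direction. If these layers are translated uniformly at random, each edge
is deleted with probability at most $2/L$. So some translate deletes at
most $2du/L$ edges inside $U$, and we find one by trying all of them.

Order $U$ box by box, and lexicographically within each box. An edge
from an initial segment to the rest of $U$ is either deleted or lies in
the one unfinished box. In that box there is at most one such edge on
each line. The number of these edges is thus at most
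$2du/L+dL^{d-1}=O(u^{1-1/d})$.

Now add the vertices in this order. At each step, tabulate the total
weight so far for each coloring of those added vertices that still have
a neighbor to be added. The tables have $q^{O(u^{1-1/d})}$ entries, and
each is computed from the one before. The last table is the partition
function, and a backward pass through the tables gives an exact sample.
\end{proof}

\subsection{Hulls and phases}

Let $C\subseteq\T$ be nonempty and connected. If $C^c$ has a large
component $X$, we call $X^c$ the \emph{hull} of $C$. Otherwise $C$ has
no hull.

\begin{lemma}\label{lem:hull}
Let $C$ and $C'$ be nonempty connected sets.
\begin{enumerate}
\item[(i)] The small components of $C^c$ are droplets, and so is the
hull of $C$ if it exists.
\item[(ii)] If $C$ lies in a droplet $S$, then $C$ has a hull, which
lies in $S$. The hull equals $S$ if and only if $C$ contains the inner
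boundary of $S$.
\item[(iii)] Suppose that $C$ and $C'$ are disjoint and have hulls. Then
either one hull properly contains the other, or the hulls are disjoint
and every edge between them joins $C$ to $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every component of $C^c$ is adjacent to $C$. So each of them has a
connected complement, which gives (i). In (ii), the large connected set
$S^c$ lies in a component of $C^c$. It is the whole component exactly
when the inner boundary of $S$ lies in $C$.

For (iii), let $X$ and $X'$ be the large components of $C^c$ and
$(C')^c$. If $C'$ lies in a small component of $C^c$, then by (i) and
(ii) so does its hull, which is thus a proper subset of $X^c$. The same
applies with the roles exchanged. In the remaining case $C'\subseteq X$
and $C\subseteq X'$. Then $X^c$ is connected, avoids $C'$ and meets
$X'$, so $X^c\subseteq X'$ and the hulls are disjoint. The claim about
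edges follows from (ii).
\end{proof}

There are $q+1$ \emph{phases}: the disordered phase $\ell=0$ and the
ordered phases $\ell\in[q]$.

\begin{defn}
The \emph{$0$-defects} of a configuration are its clusters with at least
two vertices. For $\ell\in[q]$, its \emph{$\ell$-defects} are the
connected components of $\{v:\sigma_v\ne\ell\}$. Let $D_\ell$ be the
union of the $\ell$-defects, and let $\Omega_\ell$ be the event that
every $\ell$-defect has a hull. Put $\Omega_0'=\Omega_0$, and
$\Omega'_\ell=\Omega_\ell\setminus\Omega_0$ for $\ell\in[q]$.
\end{defn}

\begin{lemma}\label{lem:partition}
The events $\Omega_0',\dots,\Omega_q'$ partition the set of
configurations, and $\Omega_0$ is a decreasing event for $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hull}, a connected set has a hull if and only if it
lies in a droplet. This property passes to connected subsets, so
$\Omega_0$ is decreasing.

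If $\omega\notin\Omega_0$, some cluster $C$ has no hull. Let $j$ be its
color. Each $j$-defect lies in a component of $C^c$, which is a droplet,
so $\omega\in\Omega_j$. For any other color $\ell$, the $\ell$-defect
containing $C$ has no hull, so $\omega\notin\Omega_\ell$.
\end{proof}

\subsection{Polymer representations of the phases}

Fix a phase $\ell$. Two vertex sets are \emph{apart} if they are
disjoint and, when $\ell\ne0$, no edge joins them. Two distinct droplets
are compatible if they are nested or apart. For a droplet $S$ define
\[
 \rho_\ell(S)=\PP\bigl(S\text{ is the hull of an $\ell$-defect}
   \bigm| D_\ell\subseteq S\bigr),\qquad
 K_\ell(S)=\frac{\rho_\ell(S)}{1-\rho_\ell(S)} .
\]
Here $\rho_\ell(S)<1$, because $D_\ell$ may be empty. Put
$c_\ell=Z\,\PP(D_\ell=\emptyset)$, so that $c_0=(qe^{-\beta d})^N$ and
$c_1=\dots=c_q=1$.

The \emph{pattern} of a configuration is $A$ if $\ell=0$, and is the
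restriction of $\sigma$ to $D_\ell$ otherwise. Its \emph{support} is
$D_\ell$. To \emph{fill} a compatible family $\Gamma$, proceed as
follows. For each inclusion-maximal $S\in\Gamma$, independently draw a
pattern from $\PP$ conditioned on the event that $D_\ell\subseteq S$ and
$S$ is the hull of an $\ell$-defect. The union of these patterns
determines one of $A$ and $\sigma$. Draw the other from its conditional
law under $\PP$. Write $F_\ell(\Gamma,\omega)$ for the probability that
the result is $\omega$.

\begin{prop}\label{prop:rep}
For every phase $\ell$ and configuration $\omega$,
\[
 c_\ell\sum_\Gamma K_\ell(\Gamma)F_\ell(\Gamma,\omega)
 =Z\,\PP(\omega)\,\mathbf 1_{\omega\in\Omega_\ell}.
\]
In particular $c_\ell\,\Xi(K_\ell)=Z\,\PP(\Omega_\ell)$, and filling a
sample from $\nu_{K_\ell}$ gives a sample from
$\PP(\,\cdot\mid\Omega_\ell)$.
\end{prop}

\begin{proof}
Let the weight of a pattern be its probability divided by
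$\PP(D_\ell=\emptyset)$. For $\ell=0$ this is $e^{h|A|}q^{k(A)-N}$,
where $k(A)$ counts clusters. For $\ell\ne0$ it is
$e^{-\beta H_\T(\sigma)}$. If we take the union of patterns whose
supports are pairwise apart, their defects are unchanged and their
weights multiply. Let $W(S)$ be the total weight of the patterns
supported in $S$.

On $\Omega_\ell$, the maximal hulls of $\ell$-defects are pairwise apart
by Lemma~\ref{lem:hull}(iii). Fix pairwise apart droplets
$S_1,\dots,S_k$. By Lemma~\ref{lem:hull}(ii), the patterns from
$\Omega_\ell$ with these maximal hulls are exactly the unions of $k$
patterns, of which the $i$th is supported in $S_i$ and has $S_i$ as a
hull. Their total weight is
\begin{equation}\label{eq:outer}
 \prod_{i=1}^k\rho_\ell(S_i)W(S_i).
\end{equation}
Filling a family with maximal members $S_1,\dots,S_k$ chooses among
these patterns in proportion to weight. It remains to show that such
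families also have total weight \eqref{eq:outer}.

We use induction on $\max_i|S_i|$, the case $k=0$ being trivial. The
total weight of these families is $\prod_iK_\ell(S_i)R(S_i)$, where
$R(S)$ is the total weight of the compatible families of droplets
properly contained in $S$. Group the latter families by their maximal
members and apply the induction hypothesis. This shows that $R(S_i)$ is
the total weight of the patterns that are supported in $S_i$ and do not
have $S_i$ as a hull. Hence $R(S_i)=(1-\rho_\ell(S_i))W(S_i)$, which
gives \eqref{eq:outer}.
\end{proof}

\section{Droplet model estimates}\label{sec:estimates}

Call the phase $\ell$ \emph{stable} if $K_\ell(S)\le\delta^{\norm S}$
for every droplet $S$. This section proves the following dichotomy,
which is the only place where $q$ has to be large.

\begin{prop}\label{prop:dichotomy}
Let $q\ge q_0(d)$ and $\beta>0$. If the phase $\ell$ is not stable, then
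$\PP(\Omega'_\ell)\le e^{-n^{d-1}/2}$.
\end{prop}

By the symmetry among the colors we need only consider $\ell\in\{0,1\}$.

\subsection{Free and wired partition functions}

For $U\subseteq\T$, let $Z^f(U)$ be the Potts partition function of the
graph induced by $U$. Let $Z^w(U)$ be the sum of
$e^{-\beta H_\T(\sigma)}$ over the colorings that equal $1$ outside $U$.
Normalize them by setting
\[
 Y_0(U)=\frac{e^{-\beta\norm U/2}Z^f(U)}{Z^{|U|/N}},\qquad
 Y_1(U)=\frac{Z^w(U)}{Z^{|U|/N}} .
\]
Both functions are translation invariant, equal $1$ at $\emptyset$ and
at $\T$, and are multiplicative over disjoint sets that no edge joins.
Exactly $d|U^c|+\norm U/2$ edges meet $U^c$, so
\[
 Z\,\PP(D_0\subseteq U)=(qe^{-\beta d})^{|U^c|}e^{-\beta\norm U/2}Z^f(U),
 \qquad Z\,\PP(D_1\subseteq U)=Z^w(U).
\]
In both cases, therefore,
\begin{equation}\label{eq:Y}
 Y_\ell(U)=\frac{\PP(D_\ell\subseteq U)}{\PP(D_\ell=\emptyset)^{1-|U|/N}} .
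\end{equation}

The upper bound in the next lemma is of the same kind as Shearer's
inequality \cite{CGFS}, and does the job of the chessboard estimate in
\cite{KS}. Its first step is a standard correlation inequality; compare
\cite{Schonmann}.

\begin{lemma}\label{lem:Y}
Let $U\subseteq\T$ have outer boundary $B$. Then for $\ell\in\{0,1\}$,
\[
 \PP(D_\ell\cap B=\emptyset)\le Y_\ell(U)\le1 .
\]
\end{lemma}

\begin{proof}
We first show that for all $U,V\subseteq\T$,
\begin{equation}\label{eq:super}
 Y_\ell(U)Y_\ell(V)\le Y_\ell(U\cup V)Y_\ell(U\cap V).
\end{equation}
By \eqref{eq:Y}, this says that the events $D_\ell\subseteq U$ and
$D_\ell\subseteq V$ are nonnegatively correlated given
$D_\ell\subseteq U\cup V$.

For $\ell=0$, the conditional law of $A$ is the random cluster measure
of the graph induced by $U\cup V$. Both events are decreasing, so FKG
applies.

For $\ell=1$, it is the random cluster measure of $\T$ with
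$(U\cup V)^c$, if nonempty, contracted to one vertex. The cluster of
that vertex has color $1$, and the other clusters have independent
uniform colors. Let $k$ and $k'$ count those other clusters that meet
$V\setminus U$ and $U\setminus V$, respectively. Given $A$, the two
events have probabilities $q^{-k}$ and $q^{-k'}$, and their intersection
has probability at least $q^{-k}q^{-k'}$. Since $k$ and $k'$ are
decreasing in $A$, FKG again gives \eqref{eq:super}.

By \eqref{eq:super}, the union of two sets that maximize $Y_\ell$ also
maximizes it. The union of all translates of a maximizer is $\emptyset$
or $\T$. So the maximum is $1$.

For the lower bound let $V=(U\cup B)^c$. The upper bound,
multiplicativity and \eqref{eq:Y} give
\[
 Y_\ell(U)\ge Y_\ell(U)Y_\ell(V)=Y_\ell(B^c)\ge\PP(D_\ell\subseteq B^c).
 \qedhere
\]
\end{proof}

For a droplet $S$, put
$\psi(S)=\PP(\partial S\text{ is closed}\mid D_1\subseteq S)
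=e^{-\beta\norm S}Z^f(S)/Z^w(S)$.

\begin{lemma}\label{lem:rho}
Every droplet $S$ satisfies
\[
 \rho_0(S)\le\frac{q\,e^{-\beta\norm S/2}}{Y_0(S)},\qquad
 \rho_1(S)\le\psi(S)\le\frac{e^{-\beta\norm S/2}}{Y_1(S)} .
\]
\end{lemma}

\begin{proof}
A defect with hull $S$ contains the inner boundary of $S$. For $\ell=0$
this makes the inner boundary monochromatic. Given $D_0\subseteq S$, the
coloring of $S$ follows the Potts model on the induced graph. In that
model, the colorings with monochromatic inner boundary have total weight
at most $qZ^w(S)$. Thus
\[
 \rho_0(S)\le\frac{qZ^w(S)}{Z^f(S)}
 =q\,e^{-\beta\norm S/2}\,\frac{Y_1(S)}{Y_0(S)}.
\]
For $\ell=1$, such a defect makes every edge of $\partial S$
bichromatic, and hence closed. Thus
\[
 \rho_1(S)\le\psi(S)=e^{-\beta\norm S/2}\,\frac{Y_0(S)}{Y_1(S)}.
\]
Now bound the numerators by Lemma~\ref{lem:Y}.
\end{proof}

\subsection{Stability}

By symmetry, all edges of $\T$ are open with the same probability. This
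probability increases continuously from $0$ to $1$ as $h$ runs over
$\mathbb R$. Let $h_*$ be the value at which it equals $1/2$. The
algorithm will not use $h_*$.

\begin{lemma}\label{lem:stable}
We have $e^{h_*}\ge\frac12q^{5/(6d)}$. If $q\ge q_0(d)$, then phase $0$
is stable for $h\le h_*+1/n$, and phase $1$ is stable for
$h\ge h_*-1/n$.
\end{lemma}

\begin{proof}
First let $h=h_*$. By FKG, any $k$ given edges are all open with
probability at least $2^{-k}$, and all closed with probability at least
$2^{-k}$. In particular
\[
 2^{-dN}\le\frac{\PP(A=E)}{\PP(A=\emptyset)}=e^{h_*dN}q^{1-N}.
\]
Since $N\ge6$, this gives $e^\beta>e^{h_*}\ge\frac12q^{5/(6d)}$.

Let $S$ be a droplet with $|S|\ge2$ and outer boundary $B$. At most
$2d\norm S$ edges meet $B$, and if they are closed then
$D_0\cap B=\emptyset$. At most $6d\norm S$ edges lie on plaquettes that
contain an edge of $\partial S$. If these are open, then each piece of
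$\partial S$ lies in one cluster, so by Lemma~\ref{lem:pieces} at most
$\norm S/(3d)$ clusters meet $B$. If these clusters all receive color
$1$, then $D_1\cap B=\emptyset$. Lemma~\ref{lem:Y} therefore gives
\[
 Y_0(S)\ge2^{-2d\norm S},\qquad
 Y_1(S)\ge2^{-6d\norm S}q^{-\norm S/(3d)} .
\]
Insert these bounds in Lemma~\ref{lem:rho}, and use
$q\le q^{\norm S/(3d)}$. With $\theta=2^{6d+1}q^{-1/(12d)}$ we obtain
\[
 \max\{\rho_0(S),\psi(S)\}
 \le\bigl(2^{6d}q^{1/(3d)}e^{-\beta/2}\bigr)^{\norm S}
 \le\theta^{\norm S}.
\]
The final bound also holds if $|S|=1$. In that case $\norm S=2d$,
$\rho_0(S)$ is identically zero, and
$\psi(S)\le qe^{-2d\beta}\le(2q^{-1/(3d)})^{2d}$.

Now vary $h$. By Lemma~\ref{lem:hull}(ii), $\rho_0(S)$ is the
probability of an increasing event under the random cluster measure of
the graph induced by $S$. Similarly, $\psi(S)$ is the probability of a
decreasing event for the graph obtained by contracting $S^c$ and
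discarding loops. So $\rho_0(S)$ is nondecreasing in $h$ and $\psi(S)$
is nonincreasing. Both graphs have at most $2d|S|\le2dn\norm S$ edges,
by \eqref{eq:iso}. By \eqref{eq:deriv}, changing $h$ by at most $1/n$
therefore multiplies either probability by at most $e^{2d\norm S}$.

It follows that $\rho_\ell(S)\le(e^{2d}\theta)^{\norm S}$ throughout the
stated ranges. For $q\ge q_0(d)$ we have $e^{2d}\theta\le\delta/2$, and
then $K_\ell(S)\le2\rho_\ell(S)\le\delta^{\norm S}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Whenever phase $\ell$ is stable, Proposition~\ref{prop:rep},
\eqref{eq:marginal} and \eqref{eq:delta} show that every vertex $v$
satisfies
\begin{equation}\label{eq:density}
 \PP(v\in D_\ell\mid\Omega_\ell)\le\sum_{S\ni v}K_\ell(S)\le\frac1{20}.
\end{equation}

Let $h_*\le h\le h_*+1/n$. Then phase $0$ is stable and
$\EE|A|\ge|E|/2$. The ends of an open edge lie in $D_0$, so
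$\EE[\,|A|\mid\Omega_0]\le|E|/20$. By \eqref{eq:deriv},
\[
 \frac d{dh}\log\PP(\Omega_0)\le-\frac{|E|}4\le-\frac N2 .
\]
Hence $\PP(\Omega_0)\le e^{-n^{d-1}/2}$ at $h=h_*+1/n$. As $\Omega_0$ is
decreasing, this persists for all larger $h$.

Next let $h_*-1/n\le h\le h_*$. Then phase $1$ is stable and
$\EE|A|\le|E|/2$. The lower bound on $h_*$ gives $p\ge5/6$ for
$q\ge q_0(d)$. Given $\Omega_1$, each edge is monochromatic with
probability at least $9/10$, by \eqref{eq:density}. Since $\Omega_1$
depends only on $\sigma$, it follows that
$\EE[\,|A|\mid\Omega_1]\ge\frac9{10}p|E|\ge\frac34|E|$. Thus
\[
 \frac d{dh}\log\PP(\Omega_1)\ge\frac{|E|}4\ge\frac N2 .
\]
Hence $\PP(\Omega_1')\le\PP(\Omega_1)\le e^{-n^{d-1}/2}$ at $h=h_*-1/n$.
This bound on $\PP(\Omega_1')$ persists for all smaller $h$, because
$\PP(\Omega'_1)=(1-\PP(\Omega_0))/q$ by Lemma~\ref{lem:partition}.

By Lemma~\ref{lem:stable}, these two bounds cover every case in which a
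phase is not stable.
\end{proof}

\section{Counting and sampling algorithms}\label{sec:alg}

Fix $d$ and $q\ge q_0(d)$; implied constants may now depend on both. Let
$0<\eps<1$, and put $\eta=c\eps$ for a sufficiently small constant
$c=c(d,q)>0$.

If $n<9d^2$, we use brute force. If $\eta<(q+1)e^{-n^{d-1}/2}$, then
Lemma~\ref{lem:exact} with $U=\T$ solves both problems exactly in time
$N^{O(1)}q^{O(n^{d-1})}$, which is polynomial in $N$ and $1/\eta$. So
assume that
\begin{equation}\label{eq:eta}
 n\ge9d^2\qquad\text{and}\qquad\eta\ge(q+1)e^{-n^{d-1}/2}.
\end{equation}

Define the capped weights and their total mass by
\[
 \bar K_\ell(S)=\min\{K_\ell(S),\delta^{\norm S}\},\qquad
 Q=\sum_{\ell=0}^qc_\ell\,\Xi(\bar K_\ell).
\]
Both algorithms repeat the following \emph{trial}.
\begin{enumerate}
\item Choose a phase $\ell$ with probability
$c_\ell\,\Xi(\bar K_\ell)/Q$.
\item Draw $\Gamma$ from $\nu_{\bar K_\ell}$, and fill it to obtain a
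configuration $\omega$.
\item Accept $\omega$ if $\omega\in\Omega_\ell'$, and otherwise reject.
\end{enumerate}

\begin{lemma}\label{lem:trial}
The acceptance probability $a$ satisfies $(1-\eta)Z\le aQ\le Z$ and
$a\ge1/(2q+2)$. Given acceptance, the law of $\omega$ is within $\eta$
of $\PP$ in total variation.
\end{lemma}

\begin{proof}
Let $\tau(\omega)$ be $Q/Z$ times the probability that the trial
produces and accepts $\omega$. By Lemma~\ref{lem:partition}, $\omega$
lies in exactly one $\Omega'_\ell$, and then
\[
 \tau(\omega)=\frac{c_\ell}Z\sum_\Gamma
 \bar K_\ell(\Gamma)F_\ell(\Gamma,\omega).
\]
Proposition~\ref{prop:rep} gives $\tau(\omega)\le\PP(\omega)$, with
equality if phase $\ell$ is stable. By Proposition~\ref{prop:dichotomy}
and \eqref{eq:eta}, the total mass $aQ/Z$ of $\tau$ lies in
$[1-\eta,1]$. Both $\PP$ and the law of an accepted configuration are at
least $\tau$ pointwise, so they are within $\eta$ of each other.
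Finally, $Q\le\sum_\ell Z\,\PP(\Omega_\ell)\le(q+1)Z$, which gives the
lower bound on $a$.
\end{proof}

\begin{lemma}\label{lem:simulate}
In time polynomial in $N$ and $1/\eta$, one can simulate a trial to
within $O(\eta)$ in total variation, and find an $O(\eta)$-relative
approximation to $Q$ with probability $1-O(\eta)$.
\end{lemma}

\begin{proof}
Let $m=\lceil\log(N/\eta)\rceil$. By Lemma~\ref{lem:enum}, the list
$\cL$ of droplets of size at most $m$ can be found in polynomial time.
By \eqref{eq:delta},
\begin{equation}\label{eq:tail}
 \sum_{S\notin\cL}\bar K_\ell(S)\le Ne^{-m}\le\eta .
\end{equation}

\emph{The weights.} For $S\in\cL$, we can sample a pattern exactly from
$\PP(\,\cdot\mid D_\ell\subseteq S)$ in polynomial time. For $\ell\ne0$
this is a Potts model on $S$, with vertex weights coming from the edges
of $\partial S$. For $\ell=0$ we sample the Potts model on $S$ and open
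each monochromatic edge with probability $p$. In both cases
Lemma~\ref{lem:exact} takes time $N^{O(1)}q^{O(m)}$, because
$|S|^{1-1/d}\le m$ by \eqref{eq:iso}.

For each $\ell$ and each $S\in\cL$, draw $t=\lceil|\cL|^2\eta^{-4}\rceil$
independent patterns in this way. Call a pattern a \emph{success} if $S$
is the hull of one of its defects, and let $\hat\rho$ be the fraction of
successes. Set
\[
 \hat K_\ell(S)=\min\Bigl\{\frac{\hat\rho}{1-\hat\rho},\,
 \delta^{\norm S}\Bigr\},
\]
where $1/0=\infty$. For $S\notin\cL$ set $\hat K_\ell(S)=0$. The
right-hand side is a $4$-Lipschitz function of $\hat\rho$, and
$\EE|\hat\rho-\rho_\ell(S)|\le t^{-1/2}\le\eta^2/|\cL|$. By Markov's
inequality and \eqref{eq:tail}, with probability $1-O(\eta)$ we have
\begin{equation}\label{eq:close}
 \sum_S|\hat K_\ell(S)-\bar K_\ell(S)|\le2\eta
 \qquad\text{for every }\ell .
\end{equation}

\emph{The polymer models.} Suppose that a droplet $S'$ contains no end
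of an edge of $\partial S$. Being connected, it is either a proper
subset of $S$ or apart from $S$, and so it is compatible with $S$. There
are at most $2\norm S$ such ends, so \eqref{eq:delta} gives
\[
 \sum_{S'\nsim S}\norm{S'}\hat K_\ell(S')
 \le2\norm S\max_v\sum_{S'\ni v}(e\delta)^{\norm{S'}}
 \le\frac{\norm S}{10}.
\]
Thus Lemma~\ref{lem:polymer} applies to $\hat K_\ell$ on $\cL$. When
\eqref{eq:close} holds, Lemma~\ref{lem:perturb} shows that its outputs
approximate $\Xi(\bar K_\ell)$ and $\nu_{\bar K_\ell}$ with error
$O(\eta)$. This gives $Q$, the choice of $\ell$ and the family $\Gamma$
to the required accuracy.

\emph{The filling.} Every $S\in\Gamma$ has $\hat K_\ell(S)>0$, so one of
its samples was a success. Fill each maximal $S\in\Gamma$ with its first
success. The choice of $\ell$ and $\Gamma$ depends on the samples only
through the record of which ones were successes. Given that record, the
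first successes are independent and have exactly the laws required for
filling. Lastly, membership of $\Omega'_\ell$ is decided by computing
connected components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use independent runs of the simulation in Lemma~\ref{lem:simulate}.
Each accepts with probability $a+O(\eta)$, which is bounded below by a
positive constant.

To sample, make $O(\log(1/\eta))$ runs and output the coloring of the
first accepted configuration, or any coloring if none is accepted. By
Lemma~\ref{lem:trial}, the law of the output is within $O(\eta)$ of
$\mu_\T$.

To count, make $O(\eta^{-2})$ runs. By Chebyshev's inequality, with
probability at least $9/10$ the fraction accepted is an
$O(\eta)$-relative approximation to $a$. Multiply it by the estimate of
$Q$. By Lemma~\ref{lem:trial}, the product is an $O(\eta)$-relative
approximation to $Z$ with probability at least $9/10-O(\eta)$.

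For small enough $c$, both errors are less than $\eps$ and this
probability is at least $3/4$. None of the bounds on the running time
involves $\beta$.
\end{proof}

\section{Conclusions}

The proof uses monotonicity and symmetry to bound the droplet weights,
and the geometry of the lattice to estimate them. By
Section~\ref{sec:RC}, it also gives algorithms for the random cluster
model on the torus when $q$ is a large integer.

Our algorithms are randomized, as the theorem allows. The counting
algorithm of \cite{BCHPT} is deterministic unless $\eps$ is
exponentially small in $n^{d-1}$. That paper also has a second theorem,
on the random cluster model in subsets of $\Z^d$ with free or wired
boundary conditions. We have not reproved these further results. We
close with two questions.

\begin{enumerate}
\item The event defining $\rho_\ell(S)$ involves connectivity, which is
why we estimate its probability by sampling. Is there an equally simple
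deterministic method, and does it lead to a deterministic approximation
scheme on the torus for all $\eps$?

\item Lemma~\ref{lem:Y} holds for every integer $q\ge2$. Can it be
combined with a coarse-graining argument to lower $q_0(d)$
substantially?
\end{enumerate}

\end{document}
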